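\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stmod}[1]{\underline{\mathrm{mod}}\mbox{-}#1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\bar{k}}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\ $\Box$\medskip}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

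\begin{document}

\title{Periodic resolutions and algebras of finite type over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugas proved that self-injective algebras of finite representation type over an algebraically closed field have periodic bimodule resolutions. We extend this to all fields and to algebras that need not be self-injective. The minimal bimodule resolution of a representation-finite, or more generally syzygy-finite, algebra is eventually periodic if and only if its terms have bounded dimension. A self-injective algebra $A$ of finite type with no simple block is periodic precisely when projectivity over $A\otimes_k\kk$ can be tested over $A$, whereas its syzygy functor always has finite order. Finally, we apply this criterion over imperfect fields. For a family of twisted trivial extensions it becomes the nonvanishing of a weight on a root system. It also yields periodic algebras with only two indecomposable modules and arbitrarily large period.
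\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$, with radical $J$ and enveloping algebra $A^e$. We call $A$ {\it eventually periodic} if $\Omega^{m+n}_{A^e}(A)\cong\Omega^m_{A^e}(A)$ for some $m\geq 0$ and $n\geq 1$, and {\it periodic} if we can take $m=0$. An obvious necessary condition is that $A$ be {\it bounded}, meaning that the dimensions of the bimodules $\Omega^i_{A^e}(A)$ are bounded. The purpose of this article is to show that in finite representation type there is no other obstruction.

Suppose first that $k$ is algebraically closed and that $A$ is self-injective of finite type, with no simple block. Green, Snashall and Solberg showed that some syzygy of $A$ is a twist of $A$ by an automorphism \cite{GSS}. Dugas proved that $A$ is periodic and bounded its period in terms of its stable Auslander-Reiten quiver \cite{D1}, while Erdmann and Skowro\'nski obtained periodicity for most standard algebras independently \cite{ES}. The periods are studied further in \cite{D2,AS}. Outside the self-injective setting, Dotsenko, G\'elinas and Tamaroff established eventual periodicity of Hochschild cohomology for Gorenstein monomial algebras \cite{DGT}, and Usui has studied eventually periodic algebras in general \cite{U}. The question whether bounded self-injective algebras are periodic is considered in \cite{D3}. Enomoto's recent counterexample to the periodicity conjecture \cite{En} shows that some finiteness hypothesis is needed.

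We say that $A$ is {\it syzygy-finite} if, for some $d$, the modules $\Omega^dM$ have only finitely many indecomposable summands as $M$ ranges over all $A$-modules. Representation-finite algebras and monomial algebras are examples. Our main result, Theorem~\ref{main}, states that for a syzygy-finite algebra over an arbitrary field,
$$A\ \mbox{is eventually periodic}\quad\Longleftrightarrow\quad A\ \mbox{is bounded}.$$
No Gorenstein or separability hypothesis is made. For a self-injective algebra of finite type with no simple block, we deduce in Theorem~\ref{selfinj} that {\it $A$ is periodic if and only if every $A\otimes_k\kk$-module that is projective over $A$ is projective}. We also show that $\Omega$ has finite order as a functor on $\stmod{A}$, whether or not $A$ is periodic. When $k=\kk$ the criterion is vacuous, and we recover Dugas's periodicity theorem without classifying the algebras or treating the nonstandard ones separately.

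For self-injective algebras over a perfect field, periodicity already follows from \cite{D1}, since separable extensions preserve finite type \cite{JL}. Inseparable extensions do not preserve it, and Section~7 shows how different the picture becomes. Over every imperfect field, the trivial extension of a Dynkin quiver over a suitable extension field carries a family of $k$-algebra structures indexed by weights $\mu$. Such a structure is periodic exactly when $\mu$ vanishes on no root. Thus periodicity is not determined by the underlying ring. Moreover, in characteristic $2$ there are periodic local algebras of length two with arbitrarily large period, so no bound like those of \cite{D1} holds over all fields.

The proof takes place in the singularity category. In Section~3 we use Auslander-Reiten triangles to show that a power of the suspension acts unipotently. In characteristic $p$ this produces a central unit, which we carry through inseparable extensions and lift to a bimodule isomorphism in Section~4. Characteristic zero is handled by means of preprojective algebras in Section~5, and the main theorems follow in Section~6.

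\section{Preliminaries}

Modules are finitely generated right modules, unless we call them {\it arbitrary}, and $\Omega$ denotes the kernel of a projective cover. A module $M$ is {\it bounded} if the dimensions of the $\Omega^iM$ are bounded. For an algebraic extension $\ell/k$ we write $A_\ell=A\otimes_k\ell$, and we call the $A_\ell$-modules $M_\ell=M\otimes_k\ell$ {\it induced}. We put $\bar A=A_{\kk}$. A set of objects {\it generates} a triangulated category if it lies in no proper thick subcategory.

\begin{lemma}\label{base}
Let $\ell/k$ be an algebraic extension.
\begin{enumerate}
\item $A$ is bounded, eventually periodic or periodic if and only if $A_\ell$ has the same property.
\item If $A$ is bounded, then all $A$-modules are bounded. The converse holds if $A/J$ is separable.
\item If $\ell/k$ is separable, then syzygy-finiteness and the boundedness of all modules each pass from $A$ to $A_\ell$.
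\end{enumerate}
\end{lemma}

\pf Since $J_\ell$ is nilpotent, induction preserves projective covers, and the same is true over $A^e$. Thus (1) follows from the Noether-Deuring theorem. For (2), tensoring $M$ with a bimodule resolution of $A$ gives a projective resolution of $M$. If $A/J$ is separable, then $\Hom_k(A/J,A/J)$ is a semisimple bimodule containing every simple one. The converse then follows from
$$\Ext^i_{A^e}(A,\Hom_k(A/J,A/J))\cong\Ext^i_A(A/J,A/J).$$
For (3), an $A_\ell$-module is extended from an $A_{\ell'}$-module $N$ with $\ell'/k$ finite. The multiplication map $N\otimes_k\ell'\rightarrow N$ splits by separability, so every $A_\ell$-module is a summand of an induced one.\epf

Let $\cS(A)$ be the idempotent completion of the singularity category $D^b(\mathrm{mod}\,A)/\mathrm{per}\,A$, with suspension $\Sigma$. Every object is a summand of a shift of a module. For modules $M$ and $N$ we have $\Sigma^{-1}M\cong\Omega M$ and, by \cite{KV},
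\begin{equation}\label{colim}
\Hom_{\cS(A)}(M,\Sigma^iN)=\varinjlim_j\ \stHom_A(\Omega^{i+j}M,\Omega^jN).
\end{equation}
In particular, these spaces commute with extension of scalars. If $A$ is self-injective, then $\cS(A)=\stmod{A}$. For an object $G$ we write $\End^*(G)=\bigoplus_{i\in\ZZ}\Hom(G,\Sigma^iG)$. A $k$-linear triangulated category has {\it finite type} if it is Hom-finite and Krull-Schmidt, with finitely many indecomposables up to isomorphism.

\begin{lemma}\label{finite}
If $A$ is syzygy-finite and all $A$-modules are bounded, then $\cS(A)$ has finite type.
\end{lemma}

\pf By (\ref{colim}), $\cS(A)$ is Hom-finite, and hence Krull-Schmidt. Since $M\cong\Sigma^d\Omega^dM$, only finitely many indecomposable objects occur as summands of modules. The functor $\Sigma^{-1}$ maps this finite set injectively to itself. The set is therefore stable under $\Sigma$, and so it contains every indecomposable.\epf

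A dg algebra $B$ is {\it smooth} if $B$ is compact in the derived category $D(B^e)$. Suppose that $A/J$ is separable. Then the bounded dg derived category of $A$ is smooth \cite[Theorem A]{ELS}, and so is its localization, the dg singularity category \cite[Proposition 3.10]{K1}. Furthermore, Keller has shown that the Hochschild cohomology of the latter is isomorphic, as a graded algebra, to $\End^*_{\cS(A^e)}(A)$ \cite[Theorem 1.1]{K2}. This last statement can fail when $A/J$ is inseparable \cite[Example 1.2]{K2}.

\begin{lemma}\label{keller}
Assume that $A/J$ is separable, and let $B$ be the dg endomorphism algebra of a generator of $\cS(A)$. Then $B$ is smooth. If $B\cong\Sigma^nB$ in $D(B^e)$ for some $n>0$, then $A$ is eventually periodic.
\end{lemma}

\pf Smoothness and Hochschild cohomology are invariant under dg Morita equivalence, so the results just quoted apply to $B$. The given isomorphism is a Hochschild unit of degree $n$, whence $A\cong\Sigma^nA$ in $\cS(A^e)$. By (\ref{colim}), $\Omega_{A^e}^{m+n}(A)$ and $\Omega_{A^e}^m(A)$ are stably isomorphic for large $m$. Their syzygies are then isomorphic.\epf

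\section{Triangulated categories of finite type}

In this section $k$ is separably closed and $\cT$ is a triangulated category of finite type. Let $G$ be the direct sum of representatives $x$ of the indecomposables. We put $H=\End^*(G)$ and $\Gamma=H^0$, and write $\rr$ for the radical of $\Gamma$ and $e_x$ for the idempotent of $x$. As $k$ is separably closed, each division ring $K_x=e_x(\Gamma/\rr)e_x$ is a purely inseparable field extension of $k$.

The category $\cT$ has Auslander-Reiten (AR) triangles \cite{XZ}, and we let $Q$ be its valued AR-quiver, with translation $\tau$. For an arrow $\alpha:y\rightarrow x$ we write $s\alpha=y$ and $t\alpha=x$, and denote by $\alpha'$ the arrow $\tau x\rightarrow y$. Thus $\alpha\mapsto\alpha'$ permutes the arrows, and $\alpha''=\tau\alpha$. The next lemma is due to Xiao and Zhu \cite{XZ}; see also \cite{Am}. We recall the argument because $k$ need not be algebraically closed and $Q$ may have loops.

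\begin{lemma}\label{dynkin}
Each component of $Q$ is covered by a valued translation quiver $\ZZ\Delta$, where $\Delta$ is a valued Dynkin tree. In particular, for each arrow $y\rightarrow x$ the bimodule $e_x(\rr/\rr^2)e_y$ is one-dimensional over $K_x$ or $K_y$.
\end{lemma}

\pf The quiver $Q$ is covered by the loop-free translation quiver with vertices $(x,i)$, arrows $(s\alpha,i-1)\rightarrow(t\alpha,i)$ and translation $(x,i)\mapsto(\tau x,i-2)$, where $i\in\ZZ$. By Riedtmann's structure theorem \cite{Rie}, each component of this quiver is covered by $\ZZ\Delta$ for a tree $\Delta$. Let $b(X)=\dim_k\Hom(G,X)$. An AR-triangle with middle term $E$ gives $b(E)<b(x)+b(\tau x)$. Averaging $b$ over $\tau$-orbits, we obtain a subadditive function on $\Delta$ that is not additive. Hence $\Delta$ is a finite Dynkin diagram or $\mathbb{A}_\infty$ \cite{HPR}. The latter is impossible, since our function takes finitely many values and is strictly subadditive at every vertex.\epf

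\begin{propos}\label{unip}
There is a unit $u\in H^n$, with $n>0$ even, which commutes with all $e_x$ and such that conjugation by $u$ induces the identity on $\Gamma/\rr$ and on $\rr/\rr^2$. If $k$ has positive characteristic, $u$ can be chosen central in $H$.
\end{propos}

\pf Write $x^+$ for the representative of $\Sigma x$, and choose isomorphisms $\iota_x:x^+\rightarrow\Sigma x$, viewed in $e_xH^1e_{x^+}$. Since $x\mapsto x^+$ has finite order, there is a unit $u\in H^n$, with $n>0$ even, commuting with all $e_x$. Let $\sigma(f)=u^{-1}fu$. As $n$ is even, $\Sigma^n$ preserves distinguished triangles, and hence so does $\sigma$. Also $\sigma$ acts trivially on each $K_x$, since $K_x/k$ is purely inseparable.

We attach three families of scalars to $\sigma$.
\begin{itemize}
\item For an arrow $\alpha:y\rightarrow x$, the automorphism $\sigma$ acts on $e_x(\rr/\rr^2)e_y$ by a scalar $c(\alpha)$ from $K_x$ or $K_y$, by Lemma~\ref{dynkin}.
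\item Choose an AR-triangle $\tau x\stackrel{f}{\rightarrow}E\stackrel{g}{\rightarrow}x\stackrel{h}{\rightarrow}\Sigma\tau x$. Then $h$ spans the simple socle of $\Hom(x,\Sigma\tau x)$ over $\End(x)$, so $\sigma(h)=ha_x$ with $a_x\in K_x$.
\item Modulo $\iota_x\rr$, we have $\sigma(\iota_x)\equiv\iota_xb_x$ with $b_x\in K_{x^+}$.
\end{itemize}
Replacing $u$ by a power raises all these scalars to that power. We may therefore assume that they lie in $k^*$. We extend $c$ multiplicatively to paths.

Both $(\sigma f,\sigma g,a_xh)$ and $(f,g,h)$ are distinguished, so there is $\varphi\in\End(E)$ with $g\varphi=\sigma g$ and $\varphi\,\sigma f=a_x^{-1}f$. Let $\alpha:y\rightarrow x$ be an arrow. The components of $g$ on the copies of $y$ in $E$ form a $K_y$-basis of $e_x(\rr/\rr^2)e_y$. Hence, modulo the radical, $\varphi$ acts on these copies as $c(\alpha)$. The second equation now gives
\begin{equation}\label{mesh}
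c(\alpha)c(\alpha')=a_x^{-1}.
\end{equation}

Next write $h=\iota_{\tau x}h_0$, with $h_0\in\rr^l\setminus\rr^{l+1}$. The class of $h_0$ in $\rr^l/\rr^{l+1}$ is an eigenvector of $\sigma$ with eigenvalue $a_x/b_{\tau x}$. Since $\rr^l/\rr^{l+1}$ is spanned by products of irreducible maps (or by $\Gamma/\rr$ if $l=0$), there is a path $\gamma_x$ from $x$ to $(\tau x)^+$, of length $l_x=l\geq0$, such that
\begin{equation}\label{socle}
c(\gamma_x)=a_x/b_{\tau x}.
\end{equation}
In particular, a component $C$ of $Q$ that contains an arrow is stable under $x\mapsto x^+$. Finally, the product $\iota_x\iota_{x^+}\cdots$ with $n$ factors equals $u$ times an automorphism of $x$, so it is fixed by $\sigma$ modulo the radical. Thus the product $b_xb_{x^+}\cdots$ with $n$ factors is $1$, and
\begin{equation}\label{orbit}
\Bigl(\prod_{x\in C}b_x\Bigr)^n=1.
\end{equation}

We now map all scalars to the vector space $W=k^*\otimes_\ZZ\mathbb{Q}$, written additively, and pull $c$ back to the cover $\ZZ\Delta$ of $C$. Since $\ZZ\Delta$ is simply connected, (\ref{mesh}) implies that $c(\alpha)=\phi(t\alpha)-\phi(s\alpha)$ for a $W$-valued function $\phi$ on its vertices. Likewise there is a height function that increases by $1$ along each arrow. If $\tau^N=1$ on $C$, then $\phi(\tau^{-N}v)-\phi(v)$ is a constant, say $2N\lambda$. Subtracting $\lambda$ times the height from $\phi$ gives a $\tau^N$-invariant function, which takes finitely many values since $\Delta$ is finite. So the signed sums of $c-\lambda$ along closed walks in $C$ form a finite set. A closed walk may be repeated and $W$ is torsion-free, so all these sums vanish. Hence there is a function $\psi$ on the vertices of $C$ with
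$$c(\alpha)=\lambda+\psi(t\alpha)-\psi(s\alpha).$$
Substituting in (\ref{mesh}) and (\ref{socle}) yields
$$(l_x+2)\lambda+\psi((\tau x)^+)-\psi(\tau x)+b_{\tau x}=0.$$
Summing over $x\in C$ and using (\ref{orbit}), we find $\sum_x(l_x+2)\lambda=0$, so $\lambda=0$. Consequently there are $m\geq1$ and $d_x\in k^*$ with $c(\alpha)^m=d_{t\alpha}/d_{s\alpha}$ for all arrows of $Q$. The unit $u^m\sum_xd_xe_x$ proves the first assertion.

For this unit $\sigma$ is unipotent on $\Gamma$. In characteristic $p$, we may thus pass to a power and assume that $u\in H^n$ centralizes $\Gamma$. Put $\iota=\sum_x\iota_x$ and $u_i=\iota^iu\iota^{-i}$. Each $u_i$ centralizes $\Gamma$, and hence $H^n=\Gamma u_i$. So the $u_i$ commute with one another, and $u_n=u_0$. Their product $u_0\cdots u_{n-1}$ commutes with $\Gamma$ and $\iota^{\pm1}$, which generate $H$.\epf

\section{Central units and inseparable extensions}

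Throughout this section $k$ has characteristic $p>0$. We first lift central units to bimodule isomorphisms. The device of taking $p$-th powers in a multiplicative spectral sequence is familiar from Quillen's work \cite{Q1}.

\begin{lemma}\label{lift}
Let $B$ be a smooth dg algebra, and let $u$ be a central unit of even degree $n$ in $H=H^*(B)$. Then $B\cong\Sigma^{nN}B$ in $D(B^e)$ for some power $N$ of $p$.
\end{lemma}

\pf Filter the bar resolution of $B$ by the sub-bimodules $B_s=\bigoplus_{i\leq s}B\otimes(\Sigma B)^{\otimes i}\otimes B$. By compactness, some $B_s\rightarrow B$ has a section $j$ in $D(B^e)$. The classes $j(1)$ and $1\otimes1$ agree in $\varinjlim H^0(B_s)=H^0(B)$. Increasing $s$, we may assume that they agree in $H^0(B_s)$.

The dual filtration of the Hochschild cochain complex is compatible with the cup product. The $E_2$-page of its spectral sequence is the Hochschild cohomology of the graded algebra $H$. There $u$ defines a central element of even degree in filtration zero. If a power $v$ of $u$ survives to $E_r$, it is central there, and $d_r(v^p)=pv^{p-1}d_r(v)=0$. Hence some $u^N$, with $N$ a power of $p$, survives to $E_{s+2}$. Restricting a representing cochain to $B_s$ gives a chain map $B_s\rightarrow\Sigma^{nN}B$ that sends the class of $1\otimes1$ to $u^N$. Its composite with $j$ induces multiplication by $u^N$ on $H$, and so is an isomorphism.\epf

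To apply this lemma we must enlarge $k$ until $A/J$ splits, and finite type may be lost on the way. We show that the central unit is not lost. Let $\ell=k(\theta)$ with $\theta^p\in k$ and $\theta\notin k$. Then $\ell\otimes_k\ell=\ell[\eta]/(\eta^p)$, where $\eta=\theta\otimes1-1\otimes\theta$, and there is an exact sequence of $\ell$-bimodules
$$0\rightarrow\ell\stackrel{\eta^{p-1}}{\longrightarrow}\ell\otimes_k\ell\stackrel{\eta}{\longrightarrow}\ell\otimes_k\ell\longrightarrow\ell\rightarrow0.$$
Tensoring over $\ell$ with its class defines a natural transformation $\chi:\mathrm{Id}\rightarrow\Sigma^2$ on $\cS(A_\ell)$ that commutes with $\Sigma$. It is an analogue of Eisenbud's operator \cite{Eis}. For an $A_\ell$-module $N$, the morphism $\chi_N$ is the class of an exact sequence
\begin{equation}\label{chi}
0\rightarrow N\rightarrow N\otimes_k\ell\rightarrow N\otimes_k\ell\rightarrow N\rightarrow0.
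\end{equation}
The last surjection always splits over $A$, and it splits over $A_\ell$ when $N$ is induced. Thus {\it $\chi$ vanishes on induced objects, and every $\chi_N$ restricts to zero in $\cS(A)$}.

\begin{lemma}\label{fitting}
Assume that all $A_\ell$-modules are bounded. Then each $A_\ell$-module $N$ decomposes in $\cS(A_\ell)$ as $X\oplus Y$, where $\chi_Y$ is invertible and $X$ lies in the thick subcategory generated by the induced modules.
\end{lemma}

\pf The number of indecomposable summands of $\Omega^iN$ of infinite projective dimension is bounded and nondecreasing in $i$. So, up to a shift, $N$ is isomorphic in $\cS(A_\ell)$ to a direct sum of modules $M$ such that every $\Omega^iM$ has exactly one such summand $M_i$. Note that $M_i\cong\Sigma^{-i}M$ in $\cS(A_\ell)$.

Represent $\chi_{M_i}$ by a homomorphism $\Omega^2M_i\rightarrow M_i$, and restrict it to $f_i:M_{i+2}\rightarrow M_i$. If some $f_i$ is an isomorphism, then $\chi_M$ is invertible. Otherwise the $f_i$ are non-isomorphisms between indecomposables of bounded length, and $f_0f_2\cdots f_{2j-2}=0$ for large $j$ by the Harada-Sai lemma \cite[VI.1]{ARS}. By naturality this composite is $\chi_M^j$ up to a shift and isomorphisms, so $\chi_M$ is nilpotent.

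Hence $N\cong X\oplus Y$ with $\chi_X$ nilpotent and $\chi_Y$ invertible. If $\chi_X^j=0$, a shift of $X$ is a summand of the cone of $\chi_X^j$. This cone is an iterated extension of shifts of the cone of $\chi_X$, which is the cone of $\chi_N$. By (\ref{chi}), the latter is a shift of the cone of a map between induced modules.\epf

\begin{propos}\label{ascent}
Assume that all $A_\ell$-modules are bounded. If $\cS(A)$ has a generator $G$ such that $\End^*(G)$ contains a central unit of positive even degree, then so does $\cS(A_\ell)$.
\end{propos}

\pf Let $u$ be such a unit, of degree $n$; we allow the zero ring. Decompose the direct sum of the simple $A_\ell$-modules as $X\oplus Y$ by Lemma~\ref{fitting}. Then $G_\ell\oplus Y$ generates $\cS(A_\ell)$. Since $\chi$ is zero on $G_\ell$ and invertible on $Y$, there are no nonzero morphisms of any degree between these objects, in either direction. Thus
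$$\End^*(G_\ell\oplus Y)=(\End^*(G)\otimes_k\ell)\times\End^*(Y),$$
and $(u\otimes1,\chi_Y^{n/2})$ is a central unit.\epf

\section{Mesh algebras in characteristic zero}

In characteristic zero a unipotent automorphism need not have finite order, and we use a grading instead. Let $k$ be algebraically closed of characteristic zero, and keep the notation of Section~3. All valuations of $Q$ are now trivial. We compose paths like maps, and put
$$m_x=\sum_{t\alpha=x}\alpha\alpha',\qquad\Gamma_0=kQ/(m_x\mid x\in Q_0).$$
The mesh algebra $\Gamma_0$ is graded by path length. It is finite-dimensional, since long paths vanish in the mesh category of $\ZZ\Delta$ for Dynkin $\Delta$.

We need one result on preprojective algebras of Dynkin type: in characteristic zero, every element of positive degree is a sum of commutators. This is due to Malkin, Ostrik and Vybornov \cite{MOV}; see also \cite{EE}. The reduction below is modelled on the relation between skew group algebras and preprojective algebras in \cite{CBH}.

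\begin{lemma}\label{cocentre}
Every element of degree $d>0$ in $\bigoplus_xe_x\Gamma_0e_{\tau x}$ has the form $\sum_\alpha(\varphi_\alpha\alpha'+\alpha\varphi_{\alpha'})$, with $\varphi_\alpha\in e_{t\alpha}\Gamma_0e_{s\alpha}$ of degree $d-1$.
\end{lemma}

\pf Define an automorphism $\vartheta$ of $kQ$ by $\vartheta(e_x)=e_{\tau x}$ and $\vartheta(\alpha)=-\alpha''$. It has finite order and sends $m_x$ to $m_{\tau x}$. Form the skew group algebra $\Lambda=\Gamma_0*\langle g\rangle$ of a finite cyclic group, with $gbg^{-1}=\vartheta(b)$. Then $\Lambda=T_R(U)/(\omega)$, where $R=kQ_0*\langle g\rangle$ is semisimple, $U=kQ_1\otimes k\langle g\rangle$, and
$$\omega=\sum_\alpha\alpha\otimes\alpha'g\in U\otimes_RU.$$
The element $\omega$ commutes with $R$. It is nondegenerate, in the sense that contraction with $\omega$ is a bijection $\Hom_R(U,R)\rightarrow U$, because $U=\bigoplus_\alpha\alpha R=\bigoplus_\alpha R\alpha'g$. Its class in $(U\otimes_RU)/[R,U\otimes_RU]$ is antisymmetric, since interchanging the factors gives $\sum\alpha'g\otimes\alpha=-\sum\alpha'\otimes\alpha''g=-\omega$.

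Choose a primitive idempotent $\epsilon_i$ in each block $M_{n_i}(k)$ of $R$, and put $\epsilon=\sum\epsilon_i$ and $U_{ij}=\epsilon_iU\epsilon_j$. Morita equivalence identifies the above quotient with $\bigoplus_{i,j}U_{ij}\otimes U_{ji}$, compatibly with the interchange, and takes $\omega$ to $\sum n_i\epsilon_i\omega$. This tensor is nondegenerate and antisymmetric, so in suitable bases it equals $\sum_a(aa^*-a^*a)$. As the $n_i$ are invertible, $\epsilon\Lambda\epsilon$ is a preprojective algebra. It is finite-dimensional, so its components are Dynkin. By Morita invariance, $\Lambda/[\Lambda,\Lambda]$ is concentrated in degree zero.

Let $I\subseteq\Gamma_0$ be the span of the elements $bw-w\vartheta(b)$. It suffices here to let $b$ range over vertices and arrows. The map $\Lambda\rightarrow\Gamma_0/I$ that takes the coefficient of $g$ kills commutators with $\Gamma_0$ and with $g$, hence all commutators. So $I$ contains all elements of positive degree. Now apply the projection $w\mapsto\sum_xe_xwe_{\tau x}$. It kills $bw-w\vartheta(b)$ when $b$ is a vertex. When $b=\beta$ is an arrow, it gives $\beta\varphi+\varphi\beta''$ with $\varphi$ parallel to $\beta'$, which has the required form.\epf

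\begin{lemma}\label{standard}
There is a homomorphism $\pi:kQ\rightarrow\Gamma$, fixing the $e_x$ and sending arrows to irreducible maps, such that $\pi(m_x)=0$ for all $x$. For each $x$, the maps $f_x=(\pi\alpha')_{t\alpha=x}$ and $g_x=(\pi\alpha)_{t\alpha=x}$ are the first two maps of an AR-triangle.
\end{lemma}

\pf Start with any irreducible maps $\pi\alpha$. Completing the sink maps $g_x$ to AR-triangles gives scalars $c_\alpha\in k^*$ with $\sum_{t\alpha=x}c_\alpha\pi(\alpha\alpha')\in\rr^3$. We claim that $c_\alpha=\mu_{t\alpha}\lambda_\alpha\lambda_{\alpha'}$ for some $\mu_x,\lambda_\alpha\in k^*$. Since $k^*$ is divisible, it suffices to show that integers $n_\alpha$ satisfying $n_\alpha+n_{\alpha'}=0$ and $\sum_{t\alpha=x}n_\alpha=0$ must vanish. Pulled back to $\ZZ\Delta$, such a family is $\tau$-invariant. It thus defines an antisymmetric function on the oriented edges of $\Delta$ with sum zero at each vertex. On a finite tree such a function is zero. This proves the claim, and after rescaling we have $\pi(m_x)\in\rr^3$.

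Suppose that all $\pi(m_x)$ lie in $\rr^d$, where $d\geq3$. Then $\pi$ induces a graded surjection $\Gamma_0\rightarrow\bigoplus_i\rr^i/\rr^{i+1}$. Replace $\pi\alpha$ by $\pi(\alpha+\varphi_\alpha)$, with $\varphi_\alpha$ parallel to $\alpha$ and of degree $d-1$. Modulo $\rr^{d+1}$, this changes $\sum_x\pi(m_x)$ by the image of $\sum(\varphi_\alpha\alpha'+\alpha\varphi_{\alpha'})$. By Lemma~\ref{cocentre} we can achieve $\pi(m_x)\in\rr^{d+1}$. As $\rr$ is nilpotent, the process ends with $\pi(m_x)=0$.

Finally, complete $g_x$ to an AR-triangle $(f,g_x,h)$. Since $g_xf_x=0$, we have $f_x=fa$ with $a\in\End(\tau x)$. If the middle term is nonzero, $a$ is invertible because $f_x\notin\rr^2$. Otherwise there is nothing to prove.\epf

Let $\cP$ be the dg path algebra obtained from $kQ$ by adjoining arrows $r_x:\tau x\rightarrow x$ of degree $-1$, with $dr_x=m_x$. This is the dg Auslander algebra of Kalck and Yang \cite{KY}, and the first step of the next proof follows their ideas. It has a second grading, by {\it weight}, in which the arrows of $Q$ have weight $1$ and the $r_x$ have weight $2$.

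\begin{propos}\label{zero}
Suppose that $\cT$ is the perfect derived category of a dg category, and let $B$ be the dg endomorphism algebra of $G$. Then $B\cong\Sigma^nB$ in $D(B^e)$ for some even $n>0$.
\end{propos}

\pf We first construct a quasi-isomorphism from $\cP$ to the truncation $B'=\tau_{\leq0}B$. Lift the $\pi\alpha$ to cocycles. By Lemma~\ref{standard}, $g_x$ extends to a quasi-isomorphism from the cone of $f_x:e_{\tau x}B\rightarrow\bigoplus_{t\alpha=x} e_{s\alpha}B$ to $e_xB$. Its other component is a null-homotopy of $g_xf_x$, which we take as the image of $r_x$. This defines $\cP\rightarrow B'$.

The kernel of the map from $e_x\cP$ to the simple module $S_x$ is $r_x\cP\oplus\bigoplus_{t\alpha=x}\alpha\cP$, which is the cone of $f_x$ formed over $\cP$. The cone formed over $B'$ has the same cohomology in negative degrees as that formed over $B$. Its $H^0$ is the cokernel of $H^0(f_x)$, which $g_x$ identifies with $e_x\rr$. Hence $S_x\rightarrow S_x\Lten_{\cP}B'$ is a quasi-isomorphism. So the cone $N$ of $\cP\rightarrow B'$ satisfies $S_x\Lten_\cP N=0$ for all $x$. If $N$ were not acyclic, its top cohomology would be a nonzero module over $H^0(\cP)=\Gamma_0$ killed by every $S_x\otimes_{\Gamma_0}-$, contrary to Nakayama's lemma. Thus $H^*(\cP)=H^{\leq0}$, and this algebra is graded by weight.

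Let $u\in H^n$ be as in Proposition~\ref{unip}. We next find a cocycle $v\in\cP^{-n}$, commuting with the $e_x$ and invertible in $H$, and a $kQ_0$-linear derivation $D$ of degree $-n-1$ such that
\begin{equation}\label{homotopy}
dD+Dd=[v,-].
\end{equation}
We may work on one connected component of $\cP$. If it contains no arrow of $Q$, it is an oriented cycle of arrows $r_x$, invertible in $H$, whose length divides $n$. We then take $v=(\sum r_x)^n$ and $D=0$.

Otherwise, each $e_xu^{-1}$ has a weight component $v_x$ that is an isomorphism, and its other components lie in $v_x\rr$. So conjugation by $v=\sum v_x$ is still trivial on $\rr/\rr^2$. For $\alpha:y\rightarrow x$ we have $\alpha v_y=v_x(\alpha+b)$ in $H$, with $b\in\rr^2$. Homogeneity forces $b=0$ and shows that all $v_x$ have the same weight $w$. Represent each $v_x$ by a cocycle of weight $w$ in $e_x\cP e_x$, and choose $D\alpha$ of weight $w+1$ with $dD\alpha=[v,\alpha]$. Then (\ref{homotopy}) holds on $kQ$, and
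$$[v,r_x]-D(m_x)$$
is a cocycle of degree $-n-1$ and weight $w+2$. Its class is $v$ times a class of degree $-1$ and weight $2$. No such class is nonzero on our component, since the elements $dr_x=m_x$ are linearly independent there. So the cocycle is a coboundary, and we can choose $Dr_x$ to satisfy (\ref{homotopy}).

By (\ref{homotopy}), the bimodule map $\cP\otimes_{kQ_0}\cP\rightarrow\Sigma^{-n}\cP$, $a\otimes b\mapsto avb$, is null-homotopic on the kernel of multiplication. It therefore induces a morphism $\zeta:\cP\rightarrow\Sigma^{-n}\cP$ in $D(\cP^e)$ with $\zeta(1)=v$. Now $H$ is the union of the free $H^{\leq0}$-modules $v^{-j}H^{\leq0}$. Thus it is flat, and $H\otimes_{H^{\leq0}}H=H$. It follows that $B\Lten_\cP B\cong B$. Tensoring $\zeta$ with $B$ on both sides gives a morphism $B\rightarrow\Sigma^{-n}B$ that sends $1$ to the unit $v$. This is an isomorphism.\epf

\section{Algebras of finite representation type}

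We now return to an arbitrary field $k$ and combine the preceding sections.

\begin{therm}\label{main}
Let $A$ be a syzygy-finite algebra, for instance one of finite representation type.
\begin{enumerate}
\item $A$ is eventually periodic if and only if it is bounded. When $A/J$ is separable, this holds if and only if the simple $A$-modules are bounded.
\item If the simple $A$-modules are bounded, then $\Sigma^n\cong\mathrm{Id}$ as functors on $\cS(A)$ for some $n>0$.
\end{enumerate}
\end{therm}

\pf If the simple modules are bounded, all modules are, by the horseshoe lemma. In view of Lemma~\ref{base}, to prove (1) we may assume that $k$ is separably closed and that $A$ is bounded, and we must show that $A$ is eventually periodic. By Lemma~\ref{finite}, $\cS(A)$ has finite type. In characteristic zero we conclude by Proposition~\ref{zero} and Lemma~\ref{keller}.

In characteristic $p$, choose a finite splitting field $\ell$ for $A$. It is reached by a tower $k=\ell_0\subset\cdots\subset\ell_t=\ell$ of purely inseparable extensions of degree $p$. By Lemma~\ref{base}, all modules over each $A_{\ell_i}$ are bounded. Proposition~\ref{unip}, followed by $t$ applications of Proposition~\ref{ascent}, gives a generator of $\cS(A_\ell)$ whose graded endomorphism ring has a central unit of positive even degree. By Lemmas~\ref{keller} and \ref{lift}, $A_\ell$ is eventually periodic. Hence so is $A$.

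For (2), let $\ell$ be the separable closure of $k$. Both $\cS(A)$ and $\cS(A_\ell)$ have finite type. By Proposition~\ref{unip} or \ref{zero}, the algebra $H$ of $\cS(A_\ell)$ has a central unit of some degree $n>0$, and this gives $\Sigma^n\cong\mathrm{Id}$ on $\cS(A_\ell)$. Write $\cS(A)=\add G$. The $\End(G)$-bimodules $\End(G)$ and $\Hom(G,\Sigma^nG)$ become isomorphic over $\ell$, so they are isomorphic by the Noether-Deuring theorem. By Yoneda's lemma, $\Sigma^n\cong\mathrm{Id}$ on $\cS(A)$.\epf

\begin{therm}\label{selfinj}
Let $A$ be a self-injective algebra of finite representation type with no simple block. Then $\Omega^n\cong\mathrm{Id}$ on $\stmod{A}$ for some $n>0$. Furthermore, the following are equivalent.
\begin{enumerate}
\item $A$ is periodic.
\item $A$ is bounded.
\item The modules induced from $A$ generate $\stmod{\bar A}$.
\item An arbitrary $\bar A$-module that is projective over $A$ is projective over $\bar A$.
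\end{enumerate}
These conditions hold whenever $A/J$ is separable.
\end{therm}

\pf Since $\Omega$ permutes the finitely many nonprojective indecomposables, all $A$-modules are bounded. The first assertion follows from Theorem~\ref{main}, and (2) holds for separable $A/J$ by Lemma~\ref{base}. The algebra $A^e$ is self-injective. The bimodule $A$ has no projective summand, as such a summand would contain a separable block. So $A$ is periodic as soon as it is eventually periodic, and Theorem~\ref{main} gives $(1)\Leftrightarrow(2)$.

$(2)\Rightarrow(3)$. Let $\ell_0$ be the separable closure of $k$, and take a tower $\ell_0\subset\cdots\subset\ell_t$ as above. Every $A_{\ell_0}$-module is a summand of a module induced from $A$, and the simple $\bar A$-modules are induced from $A_{\ell_t}$. It therefore suffices to show that each simple $A_{\ell_{i+1}}$-module $N$ lies in the thick subcategory generated by the modules induced from $A_{\ell_i}$.

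The restriction of $N$ to $A$ is semisimple, and $A$ has no simple projective module. So $N$ is not projective over $A_{\ell_i}$. Since $\chi_N$ restricts to zero over $A_{\ell_i}$, it is not invertible. But $N$ is indecomposable in $\stmod{A_{\ell_{i+1}}}$, so $N=X$ in Lemma~\ref{fitting}, as required.

$(3)\Rightarrow(2)$. The bounded modules form a thick subcategory of $\stmod{\bar A}$ containing the induced modules. Hence all $\bar A$-modules are bounded, and Lemma~\ref{base} applies.

$(3)\Leftrightarrow(4)$. The stable category of arbitrary $\bar A$-modules is compactly generated, with compact objects $\stmod{\bar A}$. By \cite{Nee}, a set of compact objects closed under shifts generates $\stmod{\bar A}$ if and only if its right orthogonal in the large category is zero. Now $\stHom_{\bar A}(M_{\kk},N)=\stHom_A(M,N)$, and this vanishes for all $A$-modules $M$ exactly when $N$ is projective over $A$.\epf

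\section{Self-injective algebras over imperfect fields}

Finally, we apply condition (4) of Theorem~\ref{selfinj} to two classes of algebras with inseparable top. For both we use the following standard criterion.

\begin{lemma}\label{local}
Let $S$ be a subring of a finite-dimensional algebra $\Lambda$, and let $\mathfrak a$ be a nilpotent ideal of $S$ with $\Lambda\mathfrak a=\mathfrak a\Lambda$. An arbitrary $\Lambda$-module $N$ that is projective over $S$ is projective over $\Lambda$ if and only if $N/N\mathfrak a$ is projective over $\Lambda/\Lambda\mathfrak a$.
\end{lemma}

\pf Necessity is clear. If $N/N\mathfrak a$ is projective, a projective cover $P\rightarrow N$ is bijective modulo $\mathfrak a$. It splits over $S$, so its kernel $L$ satisfies $L=L\mathfrak a$ and vanishes.\epf

Following \cite{Eis}, a {\it factorization} of a central element $z\in A$ is a pair of maps $d:P_1\rightarrow P_0$ and $h:P_0\rightarrow P_1$ between projective modules such that $dh=z$ and $hd=z$. We call it {\it reduced} if $P_0\oplus P_1\neq0$ and both maps vanish modulo $J$.

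\begin{therm}\label{mf}
Let $K=k(\theta)$ be purely inseparable of degree $q>1$, with $\theta^q=a$. Let $A$ be self-injective of finite type with no simple block. Suppose that $y\in A$ is central, that $z=y^q-a$ is nilpotent, and that $A/J$ is separable over $K$ when $\theta$ acts as $y$. Then $A$ is periodic if and only if $z$ has no reduced factorization. It suffices to consider those factorizations in which $d$ is the minimal projective presentation of an indecomposable module.
\end{therm}

\pf Putting $\varepsilon=y-\theta$, we have $A_K=A[\varepsilon]/(\varepsilon^q-z)$. The top of $A_K$ is the separable $K$-algebra $A/J$. So the simple $\bar A$-modules are summands of modules induced from $A_K$, and projectivity over $\bar A$ can be tested over $A_K$. Also, for an arbitrary $A_K$-module $N$, the module $N\otimes_K\kk$ restricts to a sum of copies of $N$. Thus condition (4) of Theorem~\ref{selfinj} says that an arbitrary $A_K$-module $N$ that is projective over $A$ is projective. By Lemma~\ref{local}, such an $N$ is projective if and only if $N/NJ$ is projective over $(A/J)[\varepsilon]/(\varepsilon^q)$, that is,
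\begin{equation}\label{exact}
\ker\varepsilon^{q-1}=\operatorname{im}\varepsilon\quad\mbox{on } N/NJ.
\end{equation}

Given a reduced factorization, let $\varepsilon$ act on $N=P_0\oplus P_1^{\,q-1}$ through the cycle of $q$ maps $h,1,\ldots,1,d$. Then $\varepsilon^q=z$, and $\varepsilon^{q-1}$ vanishes on $N/NJ\neq0$. So (\ref{exact}) fails and $A$ is not periodic.

Conversely, suppose that (\ref{exact}) fails for some $N$. Then $(d,h)=(\varepsilon,\varepsilon^{q-1})$ is a factorization of $z$, possibly of infinite rank. Since $J$ is nilpotent, $d$ is isomorphic to $1\oplus d'$ with $d'$ zero modulo $J$, and the equations $dh=z=hd$ force $h=z\oplus h'$. Treating $h'$ in the same way, we split off factorizations $(1,z)$ and $(z,1)$ and leave a remainder $(d'',h'')$ that vanishes modulo $J$. The first two are exact modulo $J$, so the remainder is nonzero.

The map $d''$ is the sum of a minimal presentation of its cokernel and a map $P\rightarrow0$. As $A$ has finite type, the cokernel is a direct sum of finitely generated indecomposables \cite{RT}. If it is nonzero, the presentation of one summand and the corresponding diagonal component of $h''$ form a reduced factorization. If it is zero, then $z$ kills $P\neq0$, and we use the presentation $0\rightarrow P'$ of an indecomposable summand of $P$.\epf

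The criterion amounts to finitely many systems of linear equations for $h$. We solve them for trivial extensions. Let $k$ be any imperfect field of characteristic $p$, and choose $a\in k\setminus k^p$ and a derivation $\partial$ of $k$ with $\partial a=1$. Put $K=k(\theta)$ with $\theta^p=a$. Let $C=K\Delta$ for a quiver $\Delta$ of type $\mathbb A$, $\mathbb D$ or $\mathbb E$, and let $T=C\ltimes DC$, where $D=\Hom_K(-,K)$. The ring $T$ is self-injective of finite type \cite{Tac}.

Let $\mu:\ZZ^{\Delta_0}\rightarrow K$ be an additive map, which we evaluate on $C$-modules through their dimension vectors. Let $z_\mu\in DC$ send $e_i$ to $\mu(e_iC)$ and all nontrivial paths to $0$. Then $z_\mu$ is central in $T$ and has square zero, so
$$k\longrightarrow T,\qquad c\longmapsto c-\partial(c)z_\mu$$
makes $T$ into a finite-dimensional $k$-algebra $T_\mu$.

\begin{coro}\label{roots}
The algebra $T_\mu$ is periodic if and only if $\mu(\beta)\neq0$ for every root $\beta$ of $\Delta$.
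\end{coro}

\pf Theorem~\ref{mf} applies with $y=\theta$ and $z=z_\mu$. We use a trace argument like that of \cite{CBH} for deformed preprojective algebras. For projective $C$-modules $P$ and $P'$,
$$\Hom_T(P\otimes_CT,P'\otimes_CT)=\Hom_C(P,P')\oplus D\Hom_C(P',P).$$
Multiplication by $z_\mu$ corresponds to a trace $\tr\in D\End_C(P)$, whose value on an idempotent is $\mu$ of its image. A reduced factorization thus consists of radical $C$-linear maps $d:P_1\rightarrow P_0$ and $h:P_0\rightarrow P_1$ with $dh=0=hd$, and linear forms $\delta,\eta$ such that
$$\eta(\varphi_0d)+\delta(h\varphi_0)=\tr\varphi_0,\qquad\eta(d\varphi_1)+\delta(\varphi_1h)=\tr\varphi_1$$
for all $\varphi_i\in\End_C(P_i)$. It follows that $\tr\varphi_0=\tr\varphi_1$ for every endomorphism of the $\ZZ/2$-graded complex $(d,h)$. Since $C$ is hereditary, this complex is a direct sum of shifted minimal projective resolutions of indecomposable modules $X$. Projecting onto one summand gives $\mu(X)=0$.

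Conversely, let $X$ be indecomposable with $\mu(X)=0$ and minimal resolution $d$, and put $h=0$ and $\delta=0$. Since $\End_C(X)=K$, every pair with $\varphi_0d=d\varphi_1$ is a scalar plus a pair $(ds,sd)$. So $\tr\varphi_0-\tr\varphi_1$ vanishes on such pairs, and it can be written as $\eta(\varphi_0d-d\varphi_1)$ for a linear form $\eta$. This is a reduced factorization. The result now follows from Gabriel's theorem.\epf

As $K$ is infinite and no root is divisible by $p$, both cases occur for every $\Delta$. In particular, a field $k$ is perfect if and only if all self-injective $k$-algebras of finite type with no simple block are periodic.

We end with the question of periods. Over an algebraically closed field of characteristic $2$, the only local algebra of length two is $k[t]/(t^2)$, which has period $1$.

\begin{therm}\label{large}
Let $k$ have characteristic $2$, and suppose that $K=k(\sqrt{a_1},\ldots,\sqrt{a_r})$ has degree $2^r$, where $r\geq1$. Then there is a periodic local $k$-algebra $R$ of length two, with residue field $K$, whose period is greater than $r$. In particular, over $\FF_2(a_1,a_2,\ldots)$ the periodic algebras with exactly two indecomposable modules have unbounded periods.
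\end{therm}

\pf Let $f=\sum_{i\leq j}c_{ij}\xi_i\xi_j$ be a quadratic form over $k$, with polar form $b=(b_{ij})$. Call $f$ nonsingular on a subspace $U\subseteq\kk^r$ if no nonzero $\xi\in U$ satisfies both $f(\xi)=0$ and $b(\xi,U)=0$. For each $U$ this is a nonempty open condition. As $k$ is infinite, we can choose $f$ nonsingular on each of the finitely many subspaces defined over $\FF_2$.

Let $R$ be generated over the central subalgebra $k[t]/(t^2)$ by $g_1,\ldots,g_r$, subject to
$$g_i^2=a_i(1+c_{ii}t),\qquad g_ig_j=(1+c_{ij}t)g_jg_i\quad(i<j).$$
This is a twisted group algebra of $V=(\ZZ/2)^r$, so it is free over $k[t]/(t^2)$, and $R/tR=K$. Hence $R$ is uniserial of length two on both sides. It is self-injective, and its indecomposable modules are $R$ and $K$. Over $\kk$ we can rescale the $g_i$ to remove the $a_i$. Thus $\bar R$ is the twisted group algebra of $V$ over $S=\kk[t]/(t^2)$ for a cocycle $1+t\gamma$, where $\gamma$ represents $f\in H^*(V,\kk)=\kk[\xi_1,\ldots,\xi_r]$.

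Let $N$ be an arbitrary $\bar R$-module that is projective over $R$. It is free over $S$. Put $M=N/Nt$, and let $I$ be the kernel of $H^*(V,\kk)\rightarrow H^*(V,\End_{\kk}M)$. The image of $f$ is the obstruction to lifting $M$ to an $S$-free $\bar R$-module, so $f\in I$.

The ideal $I$ is stable under the operation $\Phi(\zeta)=\zeta\cup_1\zeta$. Indeed, the scalars are central in $\End_{\kk}M$, so an equation of cochains $\zeta\cdot1_M=dh$ gives
$$d(h\cup h+\zeta\cup_1h)=(\zeta\cup_1\zeta)\cdot1_M.$$
This is the usual transgression argument, as used for extraspecial groups in \cite{Q2}; compare also \cite{Yal}. On cohomology $\Phi$ is additive and Frobenius-semilinear, and it agrees with $\mathrm{Sq}^{n-1}$ on $H^n(V,\FF_2)$. By the Cartan formula, $I$ contains
$$\Phi^m(f)=\sum_{i,j}b_{ij}^{2^m}\xi_i^{2^m}\xi_j\qquad(m\geq1).$$

Let $\xi\in\kk^r$ be a zero of $I$, and put $w=b\xi$. Then $\xi$ is orthogonal, for the standard pairing, to the span $W$ of the vectors $(w_j^{2^m})_j$ with $m\geq1$. This span is stable under Frobenius, so it is defined over $\FF_2$ and contains $w$. Thus $U=W^\perp$ is defined over $\FF_2$, and we have $\xi\in U$, $b(\xi,U)=0$ and $f(\xi)=0$. Hence $\xi=0$.

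It follows that $I$ contains a homogeneous system of parameters $\zeta_1,\ldots,\zeta_r$. The tensor product of the Carlson modules $L_{\zeta_i}$ is projective \cite[Section 5.9]{Ben}. Since $\zeta_i$ acts as zero on $M$, the module $M$ is stably a summand of a shift of $L_{\zeta_i}\otimes M$. Iterating, we see that $M$ is projective. By Lemma~\ref{local} so is $N$, and $R$ is periodic by Theorem~\ref{selfinj}.

Let $n$ be the period of $R$. Then $\Omega^n\kk\cong\kk$ over $\bar R$. Let $F=(F_{n-1}\rightarrow\cdots\rightarrow F_0)$ be the beginning of the minimal resolution of $\kk$. Since $\Omega^n\kk\subseteq F_{n-1}t$, the complex $F/Ft$ of free $\kk V$-modules has homology $\Tor_i^S(\kk,\kk)=\kk$ in each degree $0\leq i<n$. By a theorem of Carlsson \cite{Car} (see \cite{ABIM} for general coefficient fields), the Loewy lengths of the homology modules of a non-acyclic finite free $\kk V$-complex add up to at least $r+1$. Therefore $n>r$.\epf

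For example, when $r=2$ and $f=\xi_1^2+\xi_1\xi_2+\xi_2^2$, the algebra $\bar R$ is the group algebra of the quaternion group of order $8$. So a periodic algebra of finite type can become representation-infinite over $\kk$. We have not determined whether the periods for a fixed Auslander-Reiten quiver are also unbounded in odd characteristic.

\end{document}
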